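\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ks}{K_{\mathrm{s}}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE On the minimax cost of symmetrizing a convex constraint\\[1mm] in Gaussian linear inverse problems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how much the minimax risk of a Gaussian linear inverse problem can grow when a convex constraint set $K\subset\RR^n$ is replaced by its symmetrization $\Ks=(K-K)/2$. For a scalar target, a theorem of Donoho says that it grows by at most a constant factor. We show that for an $m$-dimensional target $B\theta$ under the squared $\ell_2$ loss,
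\[
R_B(\Ks)\lesssim\big(\sqrt m\wedge D^{1/3}\big)\,R_B(K),
\]
where $D\le n+1$ is one plus the minimax risk of denoising the observation. Neither exponent can be lowered, and the worst-case cost in dimension $n$ is of exact order $n^{1/3}$. As a consequence, the risk guarantee for the polyhedral estimates of Juditsky and Nemirovski is not near-optimal over general convex sets: it can miss the minimax rate by a polynomial factor for every choice of contrasts. For direct observations, symmetrization costs only a constant factor.
\end{abstract}

\section{Introduction}

This paper studies the linear inverse problem $Y=A\theta+\xi$, where $\xi$ is a standard Gaussian vector and $\theta$ lies in a known nonempty compact convex set $K\subset\RR^n$. The goal is to recover $B\theta\in\RR^m$. The matrices $A$ and $B$ are known and arbitrary, and the noise level is absorbed into $A$. The minimax risk is
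\[
R_B(K)=\inf_{\hat\nu}\sup_{\theta\in K}\EE\|\hat\nu(Y)-B\theta\|^2,
\]
with the infimum over all measurable estimators.

General methods for this problem commonly see $K$ only through its symmetrization $\Ks=(K-K)/2$. This is true of the modulus of continuity and of the risk bound for polyhedral estimates. Likewise, no affine estimator can have a maximal risk on $K$ smaller than $R_B(\Ks)$. When $m=1$ nothing is lost, because Donoho \cite{D94} proved that $R_B(K)$ is determined up to a constant factor by $K-K$. For vector targets, near-optimality has been established for particular families of symmetric sets \cite{JN18,JN20}. It is therefore a basic question whether passing from $K$ to $\Ks$ is always harmless, at least up to logarithms. If it is not, then no theory built on $K-K$ can cover all convex sets. Donoho's theorem applied to each coordinate gives $R_B(\Ks)\lesssim mR_B(K)$. To the best of our knowledge, neither a better bound nor an example with a polynomial loss was known.

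We answer the question, and we find the exact order of the worst-case loss. Let
\begin{equation}\label{eq:D}
D=1+R_A(K).
\end{equation}
This is an effective dimension of the experiment. Projecting $Y$ onto the range of $A$ shows that $D\le n+1$. Theorem \ref{thm:main} states that
\[
R_B(\Ks)\lesssim\big(\sqrt m\wedge D^{1/3}\big)R_B(K)
\qquad\text{and}\qquad
\sup_{K\subset\RR^n,\,A,\,B}\frac{R_B(\Ks)}{R_B(K)}\asymp n^{1/3}.
\]
There are no logarithmic factors in either statement.

The source of the gap is easy to describe. A point of $\Ks$ is half of a chord of $K$. Symmetrization moves all chords to a common center, whereas in $K$ the location of a chord may reveal its direction. The main work is to limit how much the locations can reveal. We do so by averaging many chords with signs taken from a Hadamard matrix, and by hiding the center of the average behind a capacity-achieving prior.

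\subsection{Related Literature}

The theory for linear functionals goes back to Ibragimov and Khas'minskii \cite{IK85} and Donoho \cite{D94}, and was extended beyond Gaussian noise in \cite{JN09}. For vector targets, Donoho, Liu and MacGibbon \cite{DLM90} proved that linear estimators are near-optimal on orthosymmetric quadratically convex sets. Juditsky and Nemirovski \cite{JN18} did so on ellitopes, for arbitrary $A$ and $B$. In \cite{JN20} they developed polyhedral estimates for arbitrary compact convex sets and proved near-optimality for spectratopes and in certain diagonal problems; see \cite{JN26} for recent developments. These results leave open whether the polyhedral guarantee is near-optimal for every convex set. Section \ref{sec:poly} shows that it is not.

The use of local packings to describe minimax rates is due to Le Cam \cite{LC73} and Birg\'e \cite{B83}. Yang and Barron \cite{YB99} related local entropy to increments of global entropy, and Lemma \ref{lem:hide} uses the analogous increments of channel capacity. Neykov \cite{N23} characterized $R_A(K)$ by local entropy for every convex set. We use that result in Section \ref{sec:direct} to express $D$ geometrically.

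In convex geometry, $K-K$ is compared with $K$ by the Rogers--Shephard inequality \cite{RS57} and by Rudelson's work on sections of the difference body \cite{R00}. We borrow two devices from \cite{R00}. One is to average chords so as to fit a parallelepiped inside $K$. The other is a polytope whose chords sit over the vertices of a simplex; we replace the simplex by a compressed copy of much lower dimension. The role of symmetry in recovery from noiseless measurements is studied in \cite{KNU26}.

\subsection{Organization}

Section \ref{sec:main} proves the lower and upper bounds on the cost of symmetrization. Section \ref{sec:examples} treats direct observations, a spectrahedron, and a non-Euclidean loss. Section \ref{sec:poly} applies the results to polyhedral estimates, and Section \ref{sec:discussion} lists what remains open.

\subsection{Notation}

The Euclidean and $\ell_1$ norms are $\|\cdot\|$ and $\|\cdot\|_1$. Maximum and minimum are $\vee$ and $\wedge$. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hide only absolute constants. We write $\Ent$, $h$ and $I$ for Shannon entropy, differential entropy and mutual information, all in natural units. For an index set $S$, the vector $c_S$ agrees with $c$ on $S$ and vanishes elsewhere. Suprema of ratios are over problems with $R_B(K)>0$.

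\section{Main Results}\label{sec:main}

We first construct a problem in which symmetrization is expensive. We then show that no problem is worse.

\subsection{Lower Bound}\label{sec:lower}

We will use two standard facts \cite{CT06}. If $W$ is independent of a standard Gaussian vector $\xi$, then
\begin{equation}\label{eq:gauss}
I(W;W+\xi)\le\tfrac12\EE\|W-w\|^2\quad\text{for every fixed }w.
\end{equation}
If $V$ takes values in a finite set $\cX$ and $\hat V$ is a function of $Y$, then Fano's inequality gives
\begin{equation}\label{eq:fano}
\Ent(V\mid Y)\le\log2+\PP(\hat V\ne V)\log|\cX|.
\end{equation}

\begin{lemma}\label{lem:fano}
Let $v_1,\dots,v_N\in\RR^n$, with $N\ge8$ and $\|Av_i\|^2\le\frac13\log N$. Suppose that the points $Bv_i$ are $s$-separated in some seminorm. Then for every estimator there is an $i$ such that, when $\theta=v_i$, its error in that seminorm is at least $s/2$ with probability at least $1/2$.
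\end{lemma}

\begin{proof}
Draw $i$ uniformly and decode to the nearest $Bv_i$. By \eqref{eq:gauss} and \eqref{eq:fano}, decoding fails with probability at least $1-\frac16-\frac13$. A failure forces an error of at least $s/2$.
\end{proof}

Fix an integer $k\ge8$, and put $N=\lceil e^k\rceil$, $J=\lceil\sqrt k\rceil$ and $\varepsilon=\sqrt k/2$. We need a matrix $U\in\RR^{d\times N}$ with unit columns $u_i$ and the restricted isometry property
\begin{equation}\label{eq:rip}
\tfrac12\|c\|^2\le\|Uc\|^2\le\tfrac32\|c\|^2\quad\text{whenever $c$ has at most $J$ nonzero entries.}
\end{equation}
A matrix with independent uniform $\pm d^{-1/2}$ entries has this property with probability at least $3/4$ once $d\ge CJ\log N$, for an absolute constant $C$ \cite{BDDW08}. Hence $d\asymp k^{3/2}$ suffices. With $L=k\sqrt d$, define the polytope
\begin{equation}\label{eq:polytope}
K=\Big\{(LUw,\ \varepsilon Uc):\ \sum_iw_i=1,\ |c_i|\le w_i\text{ for all }i\Big\}\subset\RR^d\times\RR^d.
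\end{equation}
Let $A$ be the identity and let $B(x_1,x_2)=x_2$. We split $Y=(Y_1,Y_2)$ and $\xi=(\xi_1,\xi_2)$ in the same way.

\begin{lemma}\label{lem:polytope}
For every $U$ with unit columns satisfying \eqref{eq:rip}, we have $R_B(\Ks)\ge k/32$ and $R_B(K)\lesssim\sqrt k$.
\end{lemma}

\begin{proof}
The set $K$ contains $(Lu_i,\pm\varepsilon u_i)$, so $\Ks$ contains $(0,\varepsilon u_i)$. These points have squared norm $k/4$ and are $\varepsilon$-separated by \eqref{eq:rip}. Lemma \ref{lem:fano} gives $R_B(\Ks)\ge\varepsilon^2/8=k/32$.

For the second claim we use the block decomposition of \cite{CRT06}. Split any $c\in\RR^N$ into blocks $c^1,c^2,\dots$ of $J$ entries, in decreasing order of magnitude. Then $\sum_{i\ge2}\|c^i\|\le\|c\|_1/\sqrt J$. Applying \eqref{eq:rip} to each block gives
\begin{equation}\label{eq:blocks}
\|Uc\|\le2\|c\|+\frac{2\|c\|_1}{\sqrt J},\qquad \|c\|\le2\|Uc\|+\frac{5\|c\|_1}{\sqrt J}.
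\end{equation}

Let $\theta=(LUw,\varepsilon Uc)\in K$. Let $\hat w$ minimize $\|Y_1-LUw'\|$ over probability vectors $w'$, taking the minimizer of least norm. Projection onto a convex set is a contraction, so $\|U(\hat w-w)\|\le\|\xi_1\|/L$. By \eqref{eq:blocks},
\[
\|\hat w-w\|\le2\|\xi_1\|/L+10/\sqrt J.
\]
Let $S$ index the $J$ largest entries of $\hat w$, so that $\|\hat w_{S^c}\|\le1/\sqrt J$. Since $|c_i|\le w_i$, we obtain $\|c_{S^c}\|\le2\|\xi_1\|/L+11/\sqrt J$. Also $\|c\|_1\le1$, so \eqref{eq:blocks} yields
\[
\|Uc_{S^c}\|\le4\|\xi_1\|/L+24/\sqrt J.
\]
Let $P$ be the orthogonal projection onto the span of $\{u_i:i\in S\}$. It is independent of $\xi_2$, and $\EE\|\xi_1\|^2/L^2=k^{-2}$. The estimator $PY_2$ therefore has risk
\[
\EE\|P\xi_2\|^2+\varepsilon^2\,\EE\|Uc-PUc\|^2\le J+\varepsilon^2\,\EE\|Uc_{S^c}\|^2\lesssim J+k/J\lesssim\sqrt k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
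For every $n$ there is a problem in $\RR^n$ with $R_B(\Ks)\gtrsim n^{1/3}R_B(K)>0$.
\end{proposition}

\begin{proof}
For large $n$, take the largest $k$ for which the construction fits in $\RR^n$, and append zero coordinates. Then $\sqrt k\asymp n^{1/3}$, and Lemma \ref{lem:polytope} applies. For bounded $n$, take a symmetric segment and let $A$ and $B$ be the identity.
\end{proof}

\subsection{Upper Bound}

Now let $K$, $A$ and $B$ be arbitrary, and abbreviate $R=R_B(K)$. The proof has two parts. We show that a large local packing of $\Ks$ forces $R$ to be large, which gives small nets of $\Ks$ at every scale. We then use these nets to bound the Bayes risk of any prior on $\Ks$.

For every $v\in\Ks$, fix a midpoint $\mu(v)$ with $\mu(v)\pm v\in K$. Convexity shows that for $v_1,\dots,v_J\in\Ks$,
\begin{equation}\label{eq:average}
\bar\mu+\frac1J\sum_{j=1}^Jt_jv_j\in K\quad\text{for all }t\in[-1,1]^J,\qquad\text{where }\bar\mu=\frac1J\sum_{j=1}^J\mu(v_j).
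\end{equation}

\begin{lemma}\label{lem:twopoint}
Every $v\in\Ks$ satisfies $\|Bv\|^2\lesssim(1\vee\|Av\|^2)R$.
\end{lemma}

\begin{proof}
Put $u=v/(1\vee\|Av\|)$. The two parameters $\mu(v)\pm u\in K$ give means at distance at most $2$. Any test between them has average error probability at least $\PP(N(0,1)>1)$. Hence $R\gtrsim\|Bu\|^2$.
\end{proof}

If $R=0$, this lemma shows that $B$ vanishes on $\Ks$, and there is nothing to prove. We assume $R>0$ from now on.

\begin{definition}
Let $k\ge1$ be an integer and let $s>0$. A $(k,s)$-packing is a finite set $\cX\subset\Ks$ with $|\cX|>e^k$, such that $\|Av\|^2\le32k$ and $\|B(v-v')\|\ge s$ for all distinct $v,v'\in\cX$.
\end{definition}

Our first bound on $s$ is the useful one when $k$ is small.

\begin{lemma}\label{lem:small}
If a $(k,s)$-packing exists, then $s^2\lesssim\sqrt k\,R$.
\end{lemma}

\begin{proof}
Let $r=\max_{v\in\cX}\|Bv\|\ge s/2$. Lemma \ref{lem:twopoint} gives $r^2\lesssim kR$. This proves the claim if $k$ is at most an absolute constant $k_0$, and also if $r\ge s\sqrt k$. Assume that neither holds, and put $J=\lceil\sqrt k\rceil$.

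No subspace of dimension less than $J$ comes within $s/4$ of every point of $B\cX$. Otherwise the projections of these points would be $s/2$-separated in a ball of radius $s\sqrt k$. Comparing volumes would give $|\cX|\le(1+4\sqrt k)^J<e^k$, provided $k_0$ is large enough. We can therefore choose $v_1,\dots,v_J\in\cX$ so that each $Bv_j$ is at distance at least $s/4$ from the span of its predecessors.

Draw $t$ uniformly from $[-1,1]^J$, and let $\theta$ be the point in \eqref{eq:average}. By \eqref{eq:gauss} and $k\le J^2$,
\[
I(t;Y)\le\frac1{6J^2}\sum_j\|Av_j\|^2\le6J.
\]
The vector $B\theta$ is uniform on a $J$-dimensional parallelepiped of volume at least $(s/(2J))^J$. Consider an estimator with Bayes risk $\rho$. We may project it onto the affine span of the parallelepiped. Since the Gaussian law maximizes entropy for a given second moment,
\[
J\log\frac s{2J}-6J\le h(B\theta\mid Y)\le\frac J2\log\frac{2\pi e\rho}J.
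\]
Thus $\rho\gtrsim s^2/J$.
\end{proof}

For large $k$ we cannot afford to reveal which chords were averaged. The next lemma hides their center.

\begin{lemma}\label{lem:hide}
There is a random vector $Z\in K$ with the following property. Let $V$ be a finite-valued random variable, and let $\bar\mu\in K$ be a function of $V$. If $Z$, $V$ and the standard Gaussian vector $\xi_0$ are independent, then
\[
I(V;Y_0)\le2D,\qquad\text{where }Y_0=\tfrac12A(Z+\bar\mu)+\xi_0/\sqrt2.
\]
\end{lemma}

\begin{proof}
For a prior $\pi$ on $K$, let $I_\pi(t)=I(\theta;\sqrt t\,A\theta+\xi)$. Put $\mathcal C(t)=\sup_\pi I_\pi(t)$, which is finite by \eqref{eq:gauss}. Let $Z$ have a law $\pi_0$ with $I_{\pi_0}(1/2)\ge\mathcal C(1/2)-1/2$. Since $(Z+\bar\mu)/2\in K$,
\[
I(V;Y_0)=I(V,Z;Y_0)-I(Z;Y_0\mid V)\le\mathcal C(2)-I_{\pi_0}(1/2)\le\mathcal C(2)-\mathcal C(1/2)+\tfrac12.
\]

Fix a prior $\pi$. Let $Y'=A\theta/\sqrt2+\xi'$ and $Y''=\sqrt{3/2}\,A\theta+\xi''$, with independent standard Gaussian noises. By sufficiency, the pair carries information $I_\pi(2)$. Applying \eqref{eq:gauss} conditionally on $Y'$ gives
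\[
I_\pi(2)-I_\pi(1/2)=I(\theta;Y''\mid Y')\le\tfrac34\,\EE\big\|A\theta-\EE[A\theta\mid Y']\big\|^2.
\]
For a fixed $\theta_0\in K$, a known translate of $Y'$ is an observation from the original model with parameter $\theta/\sqrt2+(1-1/\sqrt2)\theta_0\in K$. Hence the last expectation is at most $2R_A(K)$. It follows that $\mathcal C(2)-\mathcal C(1/2)\le\frac32R_A(K)$, which completes the proof.
\end{proof}

\begin{lemma}\label{lem:large}
If a $(k,s)$-packing exists, then $s^2\lesssim(1\vee D/k)R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small} we may assume $k\ge4$. Let $J$ be the power of two with
\[
64(1\vee D/k)\le J<128(1\vee D/k).
\]
Let $G$ be a $J\times J$ Hadamard matrix, so that $G_{lj}=\pm1$ and $G^\top G$ is $J$ times the identity. Let $V=(V_1,\dots,V_J)$ have independent uniform entries in $\cX$, and put $\bar\mu=J^{-1}\sum_j\mu(V_j)$. With $Z$ from Lemma \ref{lem:hide}, define
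\[
\Delta_l=\frac1{2J}\sum_{j=1}^JG_{lj}V_j,\qquad\theta_l^\pm=\frac{Z+\bar\mu}2\pm\Delta_l,\qquad l=1,\dots,J.
\]
Each $\theta_l^\pm$ is the midpoint of $Z$ and a point of the form \eqref{eq:average}, so it belongs to $K$.

We now generate one observation at each of these parameters, using correlated noise. Let $Y_0$ be as in Lemma \ref{lem:hide}. With further independent standard Gaussian vectors $\xi_l^\pm$, put
\[
W_l^\pm=\pm A\Delta_l+\xi_l^\pm/\sqrt2,\qquad Y_l^\pm=Y_0+W_l^\pm.
\]
Given $(Z,V)$, each $Y_l^\pm$ is distributed as $A\theta_l^\pm+\xi$. Given $V$, the family $W=(W_l^\pm)$ is independent of $Y_0$. Orthogonality gives
\[
\sum_l\|A\Delta_l\|^2=\frac1{4J}\sum_j\|AV_j\|^2\le8k.
\]
Therefore, by Lemma \ref{lem:hide} and \eqref{eq:gauss},
\begin{equation}\label{eq:info}
I(V;Y_0,W)\le I(V;Y_0)+I(V;W)\le2D+16k.
\end{equation}

Let $\hat\nu$ have maximal risk $\rho$ on $K$, and write $e_l^\pm=\hat\nu(Y_l^\pm)-B\theta_l^\pm$. Since $V_j=\sum_lG_{lj}(\theta_l^+-\theta_l^-)$, we estimate $BV_j$ by
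\[
\hat b_j=\sum_lG_{lj}\big(\hat\nu(Y_l^+)-\hat\nu(Y_l^-)\big).
\]
Using orthogonality again,
\[
\sum_j\EE\|\hat b_j-BV_j\|^2=J\sum_l\EE\|e_l^+-e_l^-\|^2\le4J^2\rho.
\]
Decode each $\hat b_j$ to the nearest point of $B\cX$. By Markov's inequality, the error probability averaged over $j$ satisfies $p\le16J\rho/s^2$. Summing \eqref{eq:fano} over $j$ and using \eqref{eq:info},
\[
J\log|\cX|-2D-16k\le J\log2+Jp\log|\cX|.
\]
As $\log|\cX|>k\ge4$, this gives $p\ge1-\frac1{32}-\frac14-\frac{\log2}4>\frac12$. Hence $\rho\ge s^2/(32J)$.
\end{proof}

By Lemmas \ref{lem:small} and \ref{lem:large}, there is an absolute constant $C_0$ such that no $(k,s_k)$-packing exists for
\begin{equation}\label{eq:sk}
s_k^2=C_0R\,\Big(\sqrt k\wedge\big(1\vee D/k\big)\Big).
\end{equation}
Taking a maximal separated set, we obtain for every $k\ge1$ an $s_k$-net $\mathcal N_k$ of the set
\[
\{Bv:\ v\in\Ks,\ \|Av\|^2\le32k\},\qquad\text{with }|\mathcal N_k|\le e^k.
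\]

We turn to the second part of the proof. Call a random vector $X$ \emph{tame} if $X\in\Ks$ almost surely and
\[
\EE e^{\langle u,AX\rangle}\le e^{\|u\|^2/2}\quad\text{for all }u.
\]
The entropy bound in the next lemma is a familiar one; see \cite{RZ16} for a close relative and \cite{AAV18} for its use across scales.

\begin{lemma}\label{lem:condition}
Let $X$ be tame, let $Q$ be a discrete function of $X$, and put $X'=\EE[X\mid Q]$. Then $X'$ is tame and
\[
\EE\|AX'\|^2\le\EE\|AX\|^2\wedge2\Ent(Q).
\]
Moreover, $\EE\|BX\|^2\le\EE\|BX'\|^2+\EE\|BX-g(Q)\|^2$ for every function $g$.
\end{lemma}

\begin{proof}
Convexity of $\Ks$ and Jensen's inequality show that $X'$ is tame and that $\EE\|AX'\|^2\le\EE\|AX\|^2$. For a value $q$ of positive probability, put $u=\EE[AX\mid Q=q]$. Then
\[
\|u\|^2\le\log\EE\big[e^{\langle u,AX\rangle}\mid Q=q\big]\le\frac{\|u\|^2}2+\log\frac1{\PP(Q=q)}.
\]
Rearranging and averaging over $q$ gives the entropy bound. The last claim holds because conditional expectation is an orthogonal projection.
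\end{proof}

\begin{lemma}\label{lem:halve}
Let $X$ be tame, with $\EE\|AX\|^2\le a$ and $a\ge16$. There is a tame $X'$ with $\EE\|AX'\|^2\le a/2$ and
\[
\EE\|BX\|^2-\EE\|BX'\|^2\lesssim R\,\Big(\sqrt a\wedge\big(1\vee D/a\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\kappa=\lceil(\|AX\|^2+a)/32\rceil$. Then
\[
\|AX\|^2\le32\kappa,\qquad\kappa\ge a/32,\qquad\EE\kappa\le a/16+1\le a/8.
\]
Let $Q$ record $\kappa$ and a point of $\mathcal N_\kappa$ nearest to $BX$. Give each possible value of $Q$ with $\kappa=k$ the weight $(2e)^{-k}$. The weights sum to at most one, so
\[
\Ent(Q)\le(1+\log2)\,\EE\kappa\le a/4.
\]
By Lemma \ref{lem:condition}, the vector $X'=\EE[X\mid Q]$ is tame and $\EE\|AX'\|^2\le a/2$. The same lemma bounds the difference in the statement by $\EE s_\kappa^2$. By \eqref{eq:sk}, this is at most $C_0R\big(\EE\sqrt\kappa\wedge(1\vee32D/a)\big)$.
\end{proof}

We can now state and prove the main result.

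\begin{theorem}\label{thm:main}
Let $K\subset\RR^n$ be a nonempty compact convex set, let $A$ and $B$ be arbitrary matrices with $n$ columns, and let $m$ be the number of rows of $B$. With $D$ as in \eqref{eq:D},
\begin{equation}\label{eq:main}
R_B(\Ks)\lesssim\big(\sqrt m\wedge D^{1/3}\big)\,R_B(K).
\end{equation}
The supremum of $R_B(\Ks)/R_B(K)$ over all problems in $\RR^n$ is of order $n^{1/3}$.
\end{theorem}

\begin{proof}
The parameter set is compact, so by the minimax theorem \cite[Chapter 2]{LC86}, $R_B(\Ks)$ is the supremum of the Bayes risks of priors on $\Ks$. Fix such a prior. Let $\theta'$ be an independent draw from the posterior given $Y$, and put $X_0=(\theta-\theta')/2\in\Ks$. The Bayes risk equals
\[
\tfrac12\EE\|B(\theta-\theta')\|^2=2\,\EE\|BX_0\|^2.
\]
The pairs $(\theta,Y)$ and $(\theta',Y)$ have the same law, so $\xi'=Y-A\theta'$ is standard Gaussian. Since $AX_0=(\xi'-\xi)/2$, the Cauchy--Schwarz inequality shows that $X_0$ is tame.

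\emph{Step 1.} Let $a=\EE\|AX_0\|^2$. If $a\ge16$, apply Lemma \ref{lem:halve} with $A$ in the role of $B$, so that $R=R_A(K)\le D$. This gives $a/2\lesssim D(1\vee D/a)$. In all cases, therefore,
\begin{equation}\label{eq:step1}
\EE\|AX_0\|^2\lesssim D.
\end{equation}

\emph{Step 2.} Let $\tau^2=\EE\|BX_0\|^2$, which we may assume is positive, and put $\delta=\tau/\sqrt m$. Let $Q\in\mathbb Z^m$ be obtained by rounding each coordinate of $BX_0/\delta$ to a nearest integer. Then
\[
\|BX_0-\delta Q\|^2\le\tau^2/4,\qquad\EE\|Q\|_1\le3m/2.
\]
The weights $3^{-m}2^{-\|q\|_1}$ sum to one over $q\in\mathbb Z^m$, so $\Ent(Q)\le3m$. By Lemma \ref{lem:condition} and \eqref{eq:step1}, the tame vector $X_1=\EE[X_0\mid Q]$ satisfies
\[
\EE\|BX_1\|^2\ge\tfrac34\tau^2,\qquad\EE\|AX_1\|^2\lesssim m\wedge D.
\]

\emph{Step 3.} Let $a_1$ be the least power of two that is at least $16\vee\EE\|AX_1\|^2$, so that $a_1\lesssim m\wedge D$. Starting from $X_1$, apply Lemma \ref{lem:halve} successively with $a=a_1,a_1/2,\dots,16$. We end with a tame vector $X_*$ such that $\EE\|AX_*\|^2\le8$. Lemma \ref{lem:twopoint} gives $\EE\|BX_*\|^2\lesssim R$. At every stage $a\lesssim D$, so $1\vee D/a\lesssim D/a$. Adding up the losses,
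\[
\tau^2\lesssim R+R\sum_{a\in\{16,32,\dots,a_1\}}\Big(\sqrt a\wedge\frac Da\Big).
\]
The sum is at most a constant multiple of $\sqrt{a_1}\lesssim\sqrt m$. Splitting it at $a=D^{2/3}$ into two geometric series shows that it is also at most a constant multiple of $D^{1/3}$. This proves \eqref{eq:main}.

The last assertion follows from \eqref{eq:main}, the bound $D\le n+1$, and Proposition \ref{prop:lower}.
\end{proof}

\section{Examples}\label{sec:examples}

We consider a case in which symmetrization is free, a case in which the factor $\sqrt m$ is attained, and a case outside the Euclidean setting.

\subsection{Direct Observations}\label{sec:direct}

When $B=A$, the problem is the Gaussian sequence model with constraint set $AK$.

\begin{corollary}\label{cor:direct}
For every $K$ and $A$, we have $R_A(\Ks)\lesssim R_A(K)$.
\end{corollary}

\begin{proof}
The bound \eqref{eq:step1} holds for every prior, so $R_A(\Ks)\lesssim1+R_A(K)$. If some $v\in\Ks$ has $\|Av\|\ge1$, then Lemma \ref{lem:twopoint} gives $R_A(K)\gtrsim1$, and the claim follows. Otherwise the zero estimator has risk at most $\max_{v\in\Ks}\|Av\|^2$ on $\Ks$. By the same lemma, this is at most a constant multiple of $R_A(K)$.
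\end{proof}

The direct problem also makes Theorem \ref{thm:main} geometric. Fix a large absolute constant $c_0$. Let $M^{\mathrm{loc}}(r)$ be the largest size of an $r/c_0$-separated subset of $AK$ contained in a ball of radius $r$ centered in $AK$, and put
\[
r^*=\sup\{r:\ r^2\le\log M^{\mathrm{loc}}(r)\}.
\]
Neykov \cite{N23} proved that $R_A(K)\asymp r^{*2}\wedge\operatorname{diam}(AK)^2$. Substituting this into \eqref{eq:main} gives a bound with no reference to the ambient dimension.

\begin{corollary}
For every target $B$, we have $R_B(\Ks)\lesssim(1+r^*)^{2/3}R_B(K)$.
\end{corollary}

\subsection{A Spectrahedron}\label{sec:spectra}

The polytope \eqref{eq:polytope} is built from exponentially many points. A polynomial gap also occurs for an explicit set defined by a small semidefinite constraint. For $m\ge3$, let
\[
K=\big\{(m^2T,\ \sqrt m\,u):\ T=T^\top\in\RR^{m\times m},\ u\in\RR^m,\ uu^\top\preceq T,\ \tr T\le1\big\}.
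\]
This set is convex by the Schur complement formula. We use Frobenius coordinates on symmetric matrices, so $n=m(m+3)/2$. Again $A$ is the identity and $B$ extracts the second block.

\begin{corollary}
For this problem $R_B(\Ks)\asymp\sqrt m\,R_B(K)$. In particular, the factor $\sqrt m$ in \eqref{eq:main} cannot be improved.
\end{corollary}

\begin{proof}
Taking $T=uu^\top$ and both signs of $u$ shows that $\Ks$ contains every $(0,x)$ with $\|x\|\le\sqrt m$. The ball of radius $r=\sqrt{m/5}$ has an $r/2$-separated subset with at least $2^m$ points. Lemma \ref{lem:fano} gives $R_B(\Ks)\gtrsim m$.

On $K$, let $\hat T$ be the projection of $Y_1/m^2$ onto $\{T\succeq0:\tr T\le1\}$. Its Frobenius distance from $T$ is at most $\|\xi_1\|/m^2$. Let $P$ project onto the top $J=\lceil\sqrt m\rceil$ eigenvectors of $\hat T$. The remaining eigenvalues are at most $1/J$, so $uu^\top\preceq T$ implies
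\[
\|u-Pu\|^2\le1/J+\|\xi_1\|/m^2.
\]
Since $\EE\|\xi_1\|\le m$, the estimator $PY_2$ has risk at most $J+m/J+1\lesssim\sqrt m$. Thus $R_B(\Ks)\gtrsim\sqrt m\,R_B(K)$. Theorem \ref{thm:main} gives the reverse inequality.
\end{proof}

\subsection{A Non-Euclidean Loss}\label{sec:norm}

We return to \eqref{eq:polytope}, now with $d=\lceil C_1k^2\rceil$ for a large absolute constant $C_1\ge8$.

\begin{lemma}\label{lem:random}
For this $d$, there is a matrix $U$ with unit columns that satisfies \eqref{eq:rip} and
\begin{equation}\label{eq:extra}
\max_{i\ne j}|\langle u_i,u_j\rangle|\le\frac1{\sqrt k},\qquad
\chi:=\frac1{N^2}\sum_{i,j}\cosh\big(\varepsilon^2\langle u_i,u_j\rangle\big)-1\le0.04.
\end{equation}
\end{lemma}

\begin{proof}
Take independent uniform $\pm d^{-1/2}$ entries. Property \eqref{eq:rip} fails with probability at most $1/4$. By Hoeffding's inequality, the first condition in \eqref{eq:extra} fails with probability at most $N^2e^{-d/(2k)}<0.01$. Finally, $\chi\ge0$ and
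\[
\EE\chi\le e^{k/4}/N+e^{k^2/(32d)}-1\le e^{-6}+e^{1/256}-1<0.0064.
\]
Hence the second condition fails with probability at most $0.16$.
\end{proof}

Let $R^*_B$ denote the minimax risk under the square of the seminorm $\|x\|_*=\max_i|\langle u_i,x\rangle|$.

\begin{corollary}
In dimension $n=2d$, this problem satisfies $R_B^*(\Ks)\gtrsim(\sqrt n/\log n)\,R_B^*(K)$. Thus Theorem \ref{thm:main} does not extend to arbitrary seminorms.
\end{corollary}

\begin{proof}
Put $\eta=1/\sqrt k$. The points $\varepsilon u_i$ are $\varepsilon/2$-separated in $\|\cdot\|_*$, so Lemma \ref{lem:fano} gives $R^*_B(\Ks)\gtrsim k$. It remains to show that $R_B^*(K)\lesssim\log k$.

Let $S=\{i:\langle u_i,Y_1\rangle>4\eta L\}$, and replace $S$ by the empty set if $|S|>\sqrt k/2$. Estimate $x=\varepsilon Uc$ by
\[
\hat x=\sum_{i\in S}\langle u_i,Y_2\rangle u_i.
\]
Let $M=\max_{i\in S}|\langle u_i,\xi_2\rangle|$, with $M=0$ if $S$ is empty. Since $S$ is independent of $\xi_2$, we have $\EE M^2\lesssim\log k$.

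By \eqref{eq:extra}, the numbers $\langle u_i,Uw\rangle$ and $\langle u_i,Uc\rangle$ are within $\eta$ of $w_i$ and $c_i$, respectively. Consequently
\[
\eta\sum_{i\in S}|\langle u_i,Y_2\rangle|\le\eta\big(\varepsilon(1+|S|\eta)+|S|M\big)\le1+M/2.
\]
It follows that $|\langle u_l,\hat x-x\rangle|$ is at most $1+2M$ for $l\in S$, and at most $|\langle u_l,x\rangle|+1+M$ for $l\notin S$.

The event $\|\xi_1\|\le\eta L$ has probability at least $1-1/k$. On this event, every selected index has $w_i>2\eta$, so no replacement occurs. Every other index has $w_l\le6\eta$, whence $|\langle u_l,x\rangle|\le7\varepsilon\eta=7/2$. Off this event we use $|\langle u_l,x\rangle|\le\varepsilon$. The risk is therefore at most a constant multiple of $\log k+\varepsilon^2/k\lesssim\log k$.
\end{proof}

\section{Polyhedral Estimates}\label{sec:poly}

We recall the construction of \cite{JN20}. Fix a tolerance $\alpha$ and a contrast matrix $H$, with any number of columns, such that $\PP(\|H^\top\xi\|_\infty>1)\le\alpha$. A point $\theta'\in K$ is \emph{compatible} with the data if
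\[
\|H^\top(Y-A\theta')\|_\infty\le1.
\]
The polyhedral estimate is $B\theta'$ for an arbitrary compatible $\theta'$. To ensure that it is always defined, one takes a minimizer of the left-hand side over $K$. By \cite[Proposition 2.1]{JN20}, with probability at least $1-\alpha$ its error is at most
\[
\mathfrak R[H]=\max\big\{\|Bz\|:\ z\in K-K,\ \|H^\top Az\|_\infty\le2\big\}.
\]
The contrasts are then designed to make this bound small. For comparison, Markov's inequality shows that the best achievable squared error at the same confidence is at most $R_B(K)/\alpha$.

\begin{theorem}\label{thm:poly}
Let $0<\alpha\le1/5$, and let $n$ exceed an absolute constant.
\begin{enumerate}
\item[(i)] There is a problem in $\RR^n$ for which $\mathfrak R[H]^2\gtrsim n^{1/3}R_B(K)$ for every contrast matrix $H$. For the spectrahedron of Section \ref{sec:spectra}, the same holds with $n^{1/4}$ in place of $n^{1/3}$.
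\item[(ii)] There is a problem in $\RR^n$ with the following property. For every measurable set $E$ with $\PP(\xi\in E)\ge1-\alpha$, there are $\theta,\theta'\in K$ such that
\[
\|B(\theta-\theta')\|^2\gtrsim n^{1/4}R_B(K)\qquad\text{and}\qquad\PP_\theta(Y-A\theta'\in E)\ge0.7.
\]
In particular, for every $H$, a point at this distance from the truth is compatible with the data with probability at least $0.7$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\Ks-\Ks=K-K$, the quantity $\mathfrak R[H]$ also bounds the error of the polyhedral estimate built on $\Ks$, with probability at least $1-\alpha>1/2$. For the problem of Proposition \ref{prop:lower}, Lemma \ref{lem:fano} then forces $\mathfrak R[H]\ge\varepsilon/2$. Lemma \ref{lem:polytope} gives $R_B(K)\lesssim\sqrt k$, and $\sqrt k\asymp n^{1/3}$. For the spectrahedron, the same argument gives $\mathfrak R[H]^2\gtrsim m$, while $R_B(K)\lesssim\sqrt m\asymp n^{1/4}$.

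(ii) Use \eqref{eq:polytope} with the matrix of Lemma \ref{lem:random}. Take $k$ as large as $n$ permits and append zero coordinates, so that $k\asymp\sqrt n$. Lemma \ref{lem:polytope} still gives $R_B(K)\lesssim\sqrt k$.

Let $z$ be uniform on the $2N$ vectors $\pm(0,\varepsilon u_i)$. The $\chi^2$-divergence of the law of $\xi+z$ from that of $\xi$ equals the number $\chi$ in \eqref{eq:extra}. Their total variation distance is thus at most $\sqrt\chi/2\le0.1$. Hence some fixed $z=\pm(0,\varepsilon u_i)$ satisfies
\[
\PP(\xi+z\in E)\ge1-\alpha-0.1\ge0.7.
\]
Take $\theta=(Lu_i,0)$ and $\theta'=\theta-z$. Both belong to $K$, and $Y-A\theta'=\xi+z$. Finally, $\|B(\theta-\theta')\|^2=k/4\gtrsim n^{1/4}R_B(K)$.
\end{proof}

\begin{remark}
Part (i) concerns the risk guarantee, and part (ii) concerns the set of compatible points. We do not claim that every rule for choosing among compatible points fails. A rule that uses further information from $Y$ is covered by neither statement.
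\end{remark}

\section{Discussion}\label{sec:discussion}

We have shown that symmetrizing a convex constraint can increase the squared $\ell_2$ minimax risk by a factor of order $n^{1/3}$, and by no more. The constant-factor reduction that underlies the theory of linear functionals therefore survives for denoising, but it fails for general vector targets. In our examples the better estimator has two stages: it first locates $\theta$, and then chooses a projection suited to that location. It would be interesting to know whether a few adaptive rounds of polyhedral estimation are near-optimal on every convex set.

Two quantitative questions remain. First, the bound $\sqrt m\wedge n^{1/3}$ is attained by the spectrahedron when $n\ge m(m+3)/2$, and by the polytope when $m\ge n/2$. We have not determined the worst case for each pair $(n,m)$ between these regimes. Second, Section \ref{sec:norm} shows that the exponent of $n$ is at least $1/2$ for general seminorm losses, and its exact value is open. Lemma \ref{lem:large} uses the Euclidean structure of the loss to invert the Hadamard transform, so a different argument will be needed there.

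\end{document}
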